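\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\newcommand{\BW}{\operatorname{BW}_M(\partial M)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The sharp threshold for coning off]{The sharp threshold for coning off the totally geodesic boundary of a hyperbolic manifold}
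\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that coning off the boundary components of a compact hyperbolic manifold $M$ with totally geodesic boundary yields a negatively curved space whenever $\sinh(\inj(\partial M)/6)\sinh(w)>1/2$, where $w$ is the width of a maximal collar of $\partial M$. This improves the condition $\inj(\partial M)\sinh(w)>\pi$ of Kelln and Manning for every $w$, and exponentially so for small $w$.

The new condition is optimal in every dimension: for a dense set of widths there are manifolds realizing equality for which the fundamental group of the cone-off contains $\Z^2$. For cusped manifolds, the same method lowers the constant in the Gromov--Thurston and Mosher--Sageev constructions from $2\pi$ to $6$.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov--Thurston $2\pi$ theorem~\cite{BlH} produces a negatively curved metric on a Dehn filling along slopes longer than $2\pi$, by exchanging each cusp for a warped solid torus. Mosher and Sageev~\cite{MS} exchanged cusps for cones under the same kind of hypothesis, and Fujiwara and Manning~\cite{FM} treated more general fillings. (Throughout, a space is \emph{negatively curved} if it is locally $\CAT(k)$ for some $k<0$.)

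Kelln and Manning~\cite{KM} carried this method over to a compact hyperbolic manifold $M$ with totally geodesic boundary. They proved that if $\partial M$ has a collar of width $w$ and
\begin{equation}\label{eq:KM}
\inj(\partial M)>\pi/\sinh(w),
\end{equation}
then coning off the boundary components gives a negatively curved space. Manning and Ruffoni~\cite{MR} used this to build hyperbolic $3$--pseudomanifold groups which are not cubulable. To our knowledge \eqref{eq:KM} is the best criterion available so far.

Here we determine the exact function of $w$ which belongs on the right side of~\eqref{eq:KM}. It is $6\arcsinh\bigl(1/(2\sinh w)\bigr)$, in every dimension.

The constructions just mentioned all take place inside an embedded collar or cusp. Agol~\cite{Agol6} and Lackenby~\cite{Lac} saw that the geometry outside the cusp can also be exploited. Their $6$ theorem shows that filling a $3$--manifold along slopes longer than $6$ gives a word hyperbolic fundamental group. It is proved by estimating areas of surfaces, and does not supply a metric. Our constant $6$ has the same source as theirs, the configuration of three mutually tangent collars, but we use it to build a metric. We continue a warped product past the level where the collar first touches itself, and stop just before three sheets of the collar can meet. This creases the metric along the cut locus of the boundary. The main work is to choose the warping so that the creases can be smoothed in negative curvature.

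\subsection{Statement of main theorems}
Our manifolds $M$ are connected, have dimension $n\ge2$, and (outside the appendix) have nonempty boundary. We use the terminology of~\cite{KM}.

\begin{definition}
Let $M$ be a compact hyperbolic manifold with totally geodesic boundary. Its \emph{cone-off} $\widehat M$ is the union of $M$ with one cone over each component of $\partial M$. The \emph{buffer width} $\BW$ is half the minimal length of a nonconstant geodesic arc which meets $\partial M$ exactly in its endpoints.
\end{definition}

We write $N_b(\partial M)$ for the open $b$--neighborhood of the boundary. The injectivity radius $\inj(\partial M)$ is half the length of a shortest closed geodesic in $\partial M$.

\begin{thmA}\label{main}
Let $M$ be a compact hyperbolic manifold with totally geodesic boundary. If
\begin{equation}\label{eq:sharp}\tag{$*$}
\sinh\left(\frac{\inj(\partial M)}{6}\right)\sinh\bigl(\BW\bigr)>\frac12,
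\end{equation}
then $\widehat M$ admits a negatively curved metric.

More precisely, suppose that $w$ and $\alpha$ satisfy
\begin{equation}\label{A1}\tag{A1}
0<w\le\BW,\qquad 0<\alpha\le\pi/6,
\end{equation}
and
\begin{equation}\label{A2}\tag{A2}
\inj(\partial M)>\frac{\pi}{\alpha}\arcsinh\left(\frac{\sin\alpha}{\sinh w}\right).
\end{equation}
Define $b>0$ by $\cosh b=\cosh w/\cos\alpha$. Then $\widehat M$ has a negatively curved metric which, away from the cone points, comes from a smooth Riemannian metric equal to the hyperbolic one on $M\smallsetminus N_b(\partial M)$.
\end{thmA}

Condition~\eqref{eq:sharp} is the case $w=\BW$, $\alpha=\pi/6$ of~\eqref{A2}.

\begin{remark}
The right side of~\eqref{A2} is always less than $\pi/\sinh w$, and $b\to w$ as $\alpha\to0$. Small values of $\alpha$ therefore recover \cite[Theorem A]{KM}, after reparametrizing a collar. At the other end, $\alpha=\pi/6$, the threshold is
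\[ 6\arcsinh\left(\frac1{2\sinh w}\right)<\frac3{\sinh w}. \]
As $w\to0$ it grows like $6\log(1/w)$, where~\eqref{eq:KM} grows like $\pi/w$. For $w=0.01$ the required injectivity radius drops from about $314$ to about $27.6$.
\end{remark}

Our second theorem says that~\eqref{eq:sharp} cannot be weakened, even to a non-strict inequality.

\begin{thmA}\label{optimal}
There is a dense set of $w\in(0,\infty)$ with the following property. For every $n\ge2$ there is a compact hyperbolic $n$--manifold $M$ with totally geodesic boundary such that
\[ \BW=w,\qquad \sinh\left(\frac{\inj(\partial M)}6\right)\sinh w=\frac12, \]
and $\pi_1\widehat M$ retracts onto a subgroup isomorphic to $\Z^2$. In particular $\widehat M$ admits no negatively curved metric.
\end{thmA}

\begin{remark}
By density, whenever $c,w>0$ satisfy $\sinh(c/6)\sinh w<1/2$, there is in each dimension an $M$ with $\inj(\partial M)>c$ and $\BW>w$ for which $\pi_1\widehat M$ is not hyperbolic. In particular, in no dimension does a lower bound on $\inj(\partial M)$ alone suffice.
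\end{remark}

Theorem~\ref{main} has the usual group-theoretic consequence. By Theorem~\ref{optimal}, its hypothesis is sharp for this consequence too.

\begin{corollary}
Suppose $M$ satisfies~\eqref{eq:sharp}. The quotient of $\pi_1M$ by the normal closure of the boundary subgroups is a torsion-free hyperbolic group of cohomological dimension $n$.
\end{corollary}
\begin{proof}
This quotient is $\pi_1\widehat M$, which acts freely, properly and cocompactly on an $n$--dimensional $\CAT(k)$ complex with $k<0$. Moreover $H_n(\widehat M;\Z/2)\cong H_n(M,\partial M;\Z/2)\ne0$.
\end{proof}

Cusped manifolds are treated in Appendix~\ref{app}. We do not extend the results of~\cite{KM} on locally convex subsets.

\section{Preliminaries}

\subsection{Warped cones}
For a Riemannian manifold $(N,h)$ and a function $f\ge0$ on an interval $I$, the warped product $I\times_fN$ is the length space defined by $dr^2+f(r)^2h$. A slice on which $f$ vanishes is collapsed to a point. We need the following case of a theorem of Alexander and Bishop.

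\begin{theorem}[{\cite[Theorem 1.1]{AB}}]\label{thm:AB}
Let $k<0$, and let $f\colon[r_0,r_1]\to[0,\infty)$ be smooth, with $f^{-1}(0)=\{r_0\}$ and $f''+kf\ge0$. If $N$ is complete and $\CAT(f'(r_0)^2)$, then $[r_0,r_1]\times_fN$ is $\CAT(k)$.
\end{theorem}

The next lemma is, in essence, the coning step of~\cite{KM}.

\begin{lemma}\label{lem:cone}
Let $N$ be a closed connected Riemannian manifold of non-positive curvature. Let $f$ be smooth and positive on $[0,r_1]$, with $f''>0$ and $f'(0)>\pi/\inj(N)$. Then $f$ extends smoothly to an interval $[r_0,r_1]$ so that $f^{-1}(0)=\{r_0\}$ and $[r_0,r_1]\times_fN$ is $\CAT(k)$ for some $k<0$.
\end{lemma}
\begin{proof}
Extend $f''$ to a smooth positive function on $(-\infty,r_1]$ whose integral over $(-\infty,0]$ is less than $f'(0)-\pi/\inj(N)$. The corresponding extension of $f$ has $f'>\pi/\inj(N)$ everywhere, so it has a unique zero $r_0$. By compactness $f''+kf\ge0$ on $[r_0,r_1]$ for some $k<0$. The manifold $N$ is $\CAT\bigl((\pi/\inj(N))^2\bigr)$ by \cite[Lemma 3.6]{KM} or \cite[II.4.16]{BH}, so Theorem~\ref{thm:AB} applies.
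\end{proof}

\subsection{Bisectors}
Let $H\subset\Hy^n$ be a hyperplane with induced metric $h$. On a half-space bounded by $H$ we use coordinates $(p,t)$, where $p$ is the nearest point of $H$ and $t$ is the distance to $H$. Putting $y=\tanh t\in[0,1)$, the hyperbolic metric is
\begin{equation}\label{eq:hypmetric}
dt^2+\cosh^2(t)\,h=\frac1{1-y^2}\left(\frac{dy^2}{1-y^2}+h\right).
\end{equation}
The \emph{bisector} of two hyperplanes at positive distance is the hyperplane of points equidistant from them. Reflection in the bisector exchanges the two.

\begin{lemma}\label{lem:bisector}
Let $H'$ be a hyperplane in this half-space at distance $2w'>0$ from $H$, and let $p_0\in H$ be the foot of the common perpendicular. The bisector of $H$ and $H'$ is given by
\[ y=\tanh(w')\cosh s,\qquad s=d(p,p_0), \]
and $H$ lies on the side where $y$ is smaller.
\end{lemma}
\begin{proof}
In the hyperboloid model let $\nu$ be the unit normal of $H$ pointing into the half-space. The point $(p,t)$ is $\cosh(t)p+\sinh(t)\nu$, and the bisector has normal $\sinh(w')p_0+\cosh(w')\nu$. The inner product of these vectors is $\sinh t\cosh w'-\cosh t\sinh w'\cosh s$.
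\end{proof}

The universal cover $\widetilde M$ is a convex subset of $\Hy^n$ bounded by a locally finite family of hyperplanes. The least distance between two of them is $2\BW$.

\begin{lemma}\label{lem:triple}
Let $0<w\le\BW$. If $x\in\widetilde M$ is at distance $t$ from each of three boundary hyperplanes, then $\cosh t\ge\cosh w/\cos(\pi/6)$.
\end{lemma}
\begin{proof}
The inward unit normals satisfy $\ip{x}{\nu_i}=\sinh t$ and $\ip{\nu_i}{\nu_j}\le-\cosh 2w$ for $i\ne j$. The vectors $v_i=\nu_i+\sinh(t)x$ lie in the positive definite space $x^\perp$, and $\ip{v_i}{v_j}=\ip{\nu_i}{\nu_j}+\sinh^2t$. Hence
\[ 0\le|v_1+v_2+v_3|^2\le3-6\cosh2w+9\sinh^2t=9\cosh^2t-12\cosh^2w.\qedhere \]
\end{proof}

\subsection{Smoothing a double}
The second fundamental form of a hypersurface with respect to a unit normal $\nu$ is $\II(X,Y)=\ip{\nabla_X\nu}{Y}$. For the slices of a metric $dz^2+g_z$, with $\nu=\partial_z$, it equals $\frac12\partial_zg_z$.

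To double a manifold while keeping an upper curvature bound, one needs the boundary to be concave and also to satisfy the bound intrinsically. Conditions of this kind appear in work of Alexander--Berg--Bishop~\cite{ABB} and Kosovskii~\cite{Kos}. We prove the Riemannian version that we need.

\begin{lemma}\label{lem:smoothing}
Let $g_z$, $z\in[0,z_0)$, be a smooth family of metrics on a manifold $\Sigma$, and put $A=\frac12\partial_zg_z|_{z=0}$. Assume that
\begin{enumerate}
\item both $dz^2+g_z$ and $g_0$ have negative sectional curvature (for $g_0$ this is vacuous if $\dim\Sigma=1$), and
\item $A$ is positive semidefinite and vanishes outside a compact set $Z$.
\end{enumerate}
Let $\varphi$ be a smooth even convex function with $\varphi(z)=|z|$ for $|z|\ge\varepsilon$. If $\varepsilon$ is small enough, then
\[ dz^2+g_z^\varepsilon,\qquad g_z^\varepsilon=g_{|z|}+2(\varphi(z)-|z|)A, \]
is a $C^2$ metric of negative sectional curvature on $\Sigma\times(-z_0,z_0)$.
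\end{lemma}
\begin{proof}
Write $g_z=g_0+2zA+z^2B+z^3C_z$ with $C_z$ smooth. Then
\[ g_z^\varepsilon=g_0+2\varphi(z)A+z^2B+|z|^3C_{|z|}, \]
which is $C^2$. Outside $Z\times[-\varepsilon,\varepsilon]$ it equals $g_{|z|}$, so the curvature there is negative.

On $Z\times[-\varepsilon,\varepsilon]$ we have $0\le\varphi\le\varepsilon$ and $\mu:=\varphi'(z)\in[-1,1]$. Therefore
\[ g_z^\varepsilon=g_0+O(\varepsilon),\quad \tfrac12\partial_zg_z^\varepsilon=\mu A+O(\varepsilon),\quad \tfrac12\partial_z^2g_z^\varepsilon=\varphi''A+B+O(\varepsilon). \]
The errors are uniformly $O(\varepsilon)$ together with their first two derivatives along $\Sigma$.

Every tangent $2$--plane is spanned by $X$ and $aY+c\,\partial_z$, where $X,Y$ are $g_0$--orthonormal and $a^2+c^2=1$. (If $\dim\Sigma=1$, take $a=0$.) Write $Q(X,V)=\ip{R(X,V)V}{X}$ for the metric $dz^2+g_z$ at $z=0$. Define $Q_\varepsilon$ and $Q_0$ in the same way for $dz^2+g_z^\varepsilon$ and for $g_0$. The Gauss, Codazzi and Riccati equations give
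\begin{align*}
Q_\varepsilon(X,aY+c\,\partial_z)={}&a^2\Bigl(Q_0(X,Y)-\mu^2\bigl(A(X,X)A(Y,Y)-A(X,Y)^2\bigr)\Bigr)\\
&+2ac\mu\,\mathcal C(X,Y)\\
&+c^2\bigl(\mu^2|AX|^2-B(X,X)-\varphi''A(X,X)\bigr)+O(\varepsilon),
\end{align*}
where $\mathcal C$ is the Codazzi term, which is linear in $\nabla^{g_0}A$. The unbounded quantity $\varphi''$ does not enter the error, because second $z$--derivatives occur in these equations only through the term $-\frac12\partial_z^2g_z^\varepsilon(X,X)$. The same formula, with $\mu=1$, $\varphi''=0$ and no error, computes $Q$. Comparing the two,
\begin{align*}
Q_\varepsilon(X,aY+c\,\partial_z)={}&Q(X,a\mu Y+c\,\partial_z)+a^2(1-\mu^2)Q_0(X,Y)\\
&-c^2\bigl((1-\mu^2)|AX|^2+\varphi''A(X,X)\bigr)+O(\varepsilon).
\end{align*}
Let $-\kappa<0$ be an upper bound for both curvatures in (1) at points of $Z$. Since $\varphi''\ge0$ and $A\ge0$, the right side is at most
\[ -\kappa(a^2\mu^2+c^2)-\kappa a^2(1-\mu^2)+O(\varepsilon)=-\kappa+O(\varepsilon).\qedhere \]
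\end{proof}

\section{Warped products with concave bisectors}\label{sec:warp}

We now deform the metric~\eqref{eq:hypmetric} on a half-space. We want to make the warping function steep at $H$, while all bisectors which can occur in $\widetilde M$ satisfy the curvature and concavity hypotheses of Lemma~\ref{lem:smoothing}. Fix $w>0$ and put $\tau=\tanh w$. In this section, primes on functions denote derivatives in $y$.

\begin{definition}
A \emph{profile} is a pair $(u,\lambda)$ of smooth positive functions on $[0,1)$ which agree near $1$ with
\[ u_\hyp=\sqrt{1-y^2},\qquad \lambda_\hyp=\frac{y}{\sqrt{1-y^2}}. \]
Let $F$ be the solution of $F'/F=\lambda/u$ which equals $1/u_\hyp$ near $1$. The metric associated to the profile is
\[ g_H=F(y)^2\left(\frac{dy^2}{u(y)^2}+h\right). \]
For $y\ge\tau$ we set
\[ E=y^2-\tau^2,\qquad D=u^2+E,\qquad P=y-\lambda u. \]
The profile is \emph{admissible} if $\lambda'>0$ on $[0,1)$ and
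\begin{equation}\label{eq:admissible}
D'\ge0,\qquad \frac{ED'}{2D}\le P<u\sqrt{1+\lambda^2}\qquad\text{on }[\tau,1).
\end{equation}
\end{definition}

On any interval $[y_*,1)$ where the profile is $(u_\hyp,\lambda_\hyp)$, the metric $g_H$ is the hyperbolic metric~\eqref{eq:hypmetric}, with $D=1-\tau^2$ and $P=0$. In general, substituting $dr=F\,dy/u$ and $f(r)=F(y)$ gives
\begin{equation}\label{eq:warped}
g_H=dr^2+f(r)^2h,\qquad \frac{df}{dr}=\lambda,\qquad \frac{d^2f}{dr^2}=\frac{u\lambda'}{F}.
\end{equation}
Thus $\lambda$ is the slope which appears in Lemma~\ref{lem:cone}.

\begin{lemma}\label{lem:concave}
If the profile is admissible, then $g_H$ has negative sectional curvature. Moreover, let $B$ be the hyperbolic bisector of $H$ and a hyperplane in the half-space at distance at least $2w$ from $H$. Then, with respect to $g_H$,
\begin{enumerate}
\item the second fundamental form of $B$, for the normal pointing to the side containing $H$, is positive semidefinite;
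\item the induced metric on $B$ has negative sectional curvature.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be a tangent $2$--plane, and let $\zeta\in[0,1]$ be the squared length of the projection of $\partial_r$ to $\Pi$. By~\eqref{eq:warped} and the curvature formula for warped products,
\begin{equation}\label{eq:sec}
\sec(\Pi)=-\frac{\zeta\,u\lambda'+(1-\zeta)(1+\lambda^2)}{F^2}<0.
\end{equation}

Put $d\sigma=dy/u$, so that $g_H=F^2g_\times$ for the product metric $g_\times=d\sigma^2+h$. By Lemma~\ref{lem:bisector}, $B$ is the zero set of $\Phi=\tau_B\cosh s-y$ for some $\tau_B\ge\tau$, and $\Phi>0$ on the side containing $H$. In particular $y\ge\tau$ on $B$.

We first compute with $g_\times$. The Hessian of $\cosh s$ on $H$ is $\cosh(s)h$, while $dy/d\sigma=u$ and $d^2y/d\sigma^2=uu'$. At points of $B$ this gives
\[ \Hess\Phi=y\,h-uu'\,d\sigma^2=y\,g_\times-\tfrac12D'\,d\sigma^2 \]
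and
\[ D_B:=|\nabla\Phi|^2=u^2+y^2-\tau_B^2\le D. \]
The unit normal $\nu=\nabla\Phi/\sqrt{D_B}$ has $d\sigma(\nu)=-u/\sqrt{D_B}$. Hence $\nu(\log F)=-\lambda u/\sqrt{D_B}$, and the projection of $\partial_\sigma$ to $TB$ has squared length
\begin{equation}\label{eq:tilt}
1-\frac{u^2}{D_B}\le1-\frac{u^2}D=\frac ED.
\end{equation}
Under the conformal change to $g_H$, the second fundamental form becomes
\begin{equation}\label{eq:II}
\II=F\left(\frac{\Hess\Phi}{\sqrt{D_B}}+\nu(\log F)\,g_\times\right)=\frac F{\sqrt{D_B}}\left(P\,g_\times-\tfrac12D'\,d\sigma^2\right).
\end{equation}
By~\eqref{eq:tilt} we have $0\le d\sigma^2\le(E/D)g_\times$ on $TB$. So~\eqref{eq:admissible} shows that all principal curvatures of $B$ with respect to $g_H$ lie in $\bigl[0,P/(F\sqrt{D_B})\bigr]$. This proves (1).

For a $2$--plane $\Pi\subseteq TB$, equation~\eqref{eq:tilt} gives $1-\zeta\ge u^2/D_B$. By~\eqref{eq:sec} and the Gauss equation, the intrinsic curvature of $B$ along $\Pi$ is at most
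\[ \frac{P^2-u^2(1+\lambda^2)}{F^2D_B}. \]
This is negative by~\eqref{eq:admissible}, proving (2).
\end{proof}

We next construct admissible profiles with large slope. The model is $\lambda\equiv\delta$, for which $g_H$ is a cone $dr^2+\delta^2r^2h$, with $u$ chosen so that the closest possible bisector has the equation $r\cos(\delta s)=\mathrm{const}$ of a Euclidean line. We follow this model until $D$ reaches its hyperbolic value.

\begin{lemma}\label{lem:profile}
Let $0<\beta<\pi/6$, and put
\[ s_1=\arcsinh\left(\frac{\sin\beta}{\sinh w}\right),\qquad\delta=\frac\beta{s_1}. \]
Let $\delta_0<\delta$, and let $b>0$ satisfy $\cosh b>\cosh w/\cos\beta$. There is an admissible profile with $\lambda>\delta_0$ which equals $(u_\hyp,\lambda_\hyp)$ on $[y_3,1)$ for some $y_3<\tanh b$.
\end{lemma}
\begin{proof}
We may assume $\delta_0\ge2\delta/3$.

\emph{The model.} For $y\ge\tau$ write $y=\tau\cosh s$ with $s\ge0$, so that $E=\tau^2\sinh^2s$. As long as $\delta s<\pi/2$, define
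\[ u_0=\tau\sinh(s)\cot(\delta s),\qquad P_0=y-\delta u_0,\qquad D_0=u_0^2+E=\frac{\tau^2\sinh^2s}{\sin^2(\delta s)}. \]
These are even analytic functions of $s$, hence smooth functions of $y$ up to $y=\tau$. Differentiating,
\begin{equation}\label{eq:model}
\frac{ED_0'}{2D_0}=\tau\sinh(s)\bigl(\coth s-\delta\cot(\delta s)\bigr)=P_0.
\end{equation}
For $s>0$ we have $\delta\tanh s<\tan(\delta s)$, so $P_0>0$ and $D_0$ is strictly increasing.

At $y_1=\tau\cosh s_1$ we have $D_0=\tau^2/\sinh^2w=1-\tau^2$, and therefore
\[ u_\hyp(y_1)=u_0(y_1)=\frac{\cos\beta}{\cosh w}. \]
It follows that $y_1<\tanh b$. Since $P_0(y_1)>0$, it also follows that $\lambda_\hyp(y_1)>\delta$.

On $[\tau,y_1]$ we have $\delta s\le\pi/6$. Using $\coth s\le1+1/s$, and $\tan x\le2\sqrt3\,x/\pi$ for $0\le x\le\pi/6$, we obtain there
\begin{equation}\label{eq:room}
\frac y{u_0}=\tan(\delta s)\coth s\le\frac1{\sqrt3}+\frac{2\sqrt3}\pi\,\delta<m:=\frac35+\frac65\,\delta.
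\end{equation}
In particular $\lambda_\hyp(y_1)<m$. Fix $y_2$ and $y_3$ with $y_1<y_2<y_3<\tanh b$, so close to $y_1$ that $\lambda_\hyp(y_3)<m$ and $\delta s<\pi/2$ on $[\tau,y_3]$.

\emph{The function $u$.} For small $\eta>0$ choose a smooth function $\chi$ with $0\le\chi'\le1$, with $\chi(x)=x$ for $x\le-\eta$, and with $\chi(x)=0$ for $x\ge\eta$. Define $D$ on $[\tau,y_2]$ by
\[ \log\frac D{1-\tau^2}=\chi\left(\log\frac{D_0}{1-\tau^2}\right). \]
On this interval,
\begin{equation}\label{eq:compare}
D\le D_0\qquad\text{and}\qquad0\le D'/D\le D_0'/D_0.
\end{equation}
If $\eta$ is small then $D=1-\tau^2$ near $y_2$, and we extend $D$ to $[y_2,1)$ by this constant. As $\eta\to0$, the function $D-E$ converges uniformly to $u_0^2$ on $[\tau,y_1]$ and to $u_\hyp^2$ on $[y_1,y_3]$. By~\eqref{eq:room} and the choice of $y_3$, we can fix $\eta$ so that $u=\sqrt{D-E}$ is positive and
\begin{equation}\label{eq:room2}
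y/u<m\qquad\text{on }[\tau,y_3].
\end{equation}
Note that $u\le u_0$ on $[\tau,y_2]$ and $u=u_\hyp$ on $[y_2,1)$. Extend $u$ over $[0,\tau]$ in any smooth positive way.

\emph{The function $\lambda$.} Let $\lambda_1\colon[0,1]\to(\delta_0,\delta)$ be affine with positive slope. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,y_2]$ and to $1$ on $[y_3,1)$. Put
\[ \lambda=(1-\psi)\lambda_1+\psi\lambda_\hyp. \]
On $[y_2,1)$ we have $\lambda_\hyp>\delta>\lambda_1$, so $\lambda\le\lambda_\hyp$ there. It also follows that $\lambda'>0$ and $\lambda>\delta_0$ on all of $[0,1)$.

\emph{Admissibility.} We have $D'\ge0$ by construction. On $[\tau,y_2]$, equations~\eqref{eq:model} and~\eqref{eq:compare} give
\[ \frac{ED'}{2D}\le y-\delta u_0\le y-\lambda u=P. \]
On $[y_2,1)$ we have $D'=0$ and $P=u(\lambda_\hyp-\lambda)\ge0$. It remains to bound $P$ from above. It vanishes on $[y_3,1)$. On $[\tau,y_3]$ we use~\eqref{eq:room2}, the bound $\lambda>2\delta/3$, and the inequality $\frac35+\frac45\lambda\le\sqrt{1+\lambda^2}$ to get
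\[ \frac Pu=\frac yu-\lambda<\frac35+\frac65\,\delta-\lambda<\frac35+\frac45\,\lambda\le\sqrt{1+\lambda^2}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Assume \eqref{A1} and \eqref{A2}, and let $b$ be as in the theorem. Choose $\beta\in(0,\alpha)$ so that~\eqref{A2} still holds with $\beta$ in place of $\alpha$. In the notation of Lemma~\ref{lem:profile}, this says that $\delta_0:=\pi/\inj(\partial M)$ is less than $\delta$. Fix a profile and a number $y_3<\tanh b$ as provided by that lemma.

\begin{lemma}\label{lem:newmetric}
There is a smooth metric of negative sectional curvature on $M$ which is the hyperbolic metric outside $N_b(\partial M)$, and which has the form~\eqref{eq:warped} on a collar of $\partial M$.
\end{lemma}
\begin{proof}
For a boundary hyperplane $H$ of $\widetilde M$, let $V_H\subset\widetilde M$ be the set of points at least as close to $H$ as to any other boundary hyperplane. Give $V_H$ the metric $g_H$. This prescription is invariant under the deck group. The coordinates $y$ on the various cells fit together to give the function $\tanh d(\cdot,\partial\widetilde M)$. Where $y>y_3$, all the metrics $g_H$ equal the hyperbolic metric.

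Let $\widetilde\Sigma$ be the set of points with $y<\tanh b$ which lie in more than one cell. Since $\alpha\le\pi/6$, Lemma~\ref{lem:triple} shows that such a point lies in exactly two cells $V_H$ and $V_{H'}$. Near that point, $\widetilde\Sigma$ coincides with the bisector of $H$ and $H'$, and the two cells with its two sides. Reflection in the bisector carries $g_H$ to $g_{H'}$. So the two metrics agree on $T\widetilde\Sigma$, and the glued metric is locally a double.

The image $\Sigma$ of $\widetilde\Sigma$ in $M$ is thus a smooth hypersurface, closed as a subset of $N_b(\partial M)$. By Lemma~\ref{lem:concave}, the glued metric on $M$ is smooth and of negative sectional curvature away from the compact set
\[ Z=\Sigma\cap\{y\le y_3\}\subset\{\tau\le y\le y_3\}. \]

Let $\Sigma'$ be a relatively compact open neighborhood of $Z$ in $\Sigma$. Take Fermi coordinates for the glued metric on each side of $\Sigma'$. By the reflection symmetry, the metric has the form $dz^2+g_{|z|}$ in these coordinates. They are compatible with the smooth structure of $M\smallsetminus Z$, and we use them to define the smooth structure along $Z$. This does not change the underlying topological manifold.

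By Lemma~\ref{lem:concave}, the metrics $dz^2+g_z$ and $g_0$ have negative sectional curvature, and $A=\frac12\partial_zg_z|_{z=0}$ is positive semidefinite. Outside $Z$ we have $A=0$, since bisectors are totally geodesic in the hyperbolic metric. Hence Lemma~\ref{lem:smoothing} applies. Its formula is invariant under $z\mapsto-z$, so it makes sense even if $\Sigma'$ is one-sided.

We obtain a $C^2$ metric of negative sectional curvature on $M$ which is smooth off $Z$. A sufficiently close $C^2$ approximation makes it smooth everywhere and keeps the curvature negative. Both modifications take place in an arbitrarily small neighborhood of $Z$, so we may confine them to $\{\tau/2<y<\tanh b\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $M$ the metric of Lemma~\ref{lem:newmetric}. Each boundary component $N$ has a collar $[0,r_1]\times_fN$, where $N$ carries its original metric. By~\eqref{eq:warped}, we have $f''>0$ and
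\[ f'(0)=\lambda(0)>\delta_0\ge\pi/\inj(N). \]
Lemma~\ref{lem:cone} extends this collar to a warped cone which is $\CAT(k)$ for some $k<0$. Doing this for each $N$ gives a length metric on $\widehat M$, which is smooth Riemannian away from the cone points.

Every point lies in the interior of one of these finitely many cones or in the interior of $M$. The sectional curvature on $M$ has a negative upper bound by compactness. So $\widehat M$ is locally $\CAT(k)$ for a single $k<0$, by \cite[II.1A.6]{BH}.
\end{proof}

\section{Proof of Theorem \ref{optimal}}

In dimension two the example is easy to describe. Triangulate a torus with six triangles around each vertex, and replace each triangle by a right-angled hexagon with threefold symmetry. In higher dimensions we thicken the hexagon inside an arithmetic manifold before gluing, in such a way that no new short arcs or loops appear. This is a variant of the inbreeding construction of Agol~\cite{AgolSys} and Belolipetsky--Thomson~\cite{BT}. Thickened hexagons and mirrors are also used, for a different purpose, in~\cite{MR}.

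Write $x\mapsto\bar x$ for the Galois conjugation of $\Q(\sqrt2)$, and let $\mathcal O=\Z[\sqrt2]$. Choose $w>0$ so that $C=\cosh2w$ lies in $\Q(\sqrt2)$ and $-1<\bar C<1/2$. Such $w$ are dense in $(0,\infty)$, because the pairs $(x,\bar x)$ are dense in $\R^2$.

Define a symmetric bilinear form on $\Q(\sqrt2)^{n+1}$ by $\ip{e_i}{e_i}=1$ for all $i$, by $\ip{e_i}{e_j}=-C$ for distinct $i,j\le3$, and by $\ip{e_i}{e_j}=0$ otherwise. The upper $3\times3$ block has eigenvalues $1+C$, $1+C$, $1-2C$. So the form has signature $(n,1)$, and its conjugate is positive definite. In particular there is no nonzero isotropic vector over $\Q(\sqrt2)$. We use this form to model $\Hy^n$. The isometries preserving $\mathcal O^{n+1}$ form a cocompact arithmetic lattice $\Gamma_0$; see \cite[\S2]{BT}.

From now on $\{i,j,k\}=\{1,2,3\}$. The hyperplanes $H_k=e_k^\perp$ are pairwise at distance $2w$, and are orthogonal to the hyperbolic plane $\Pi$ determined by the span of $e_1,e_2,e_3$. Let $L_k$ be the hyperplane orthogonal to $\Pi$ along the common perpendicular of $H_i$ and $H_j$. Its normal is the vector in that span orthogonal to $e_i$ and $e_j$. So each hyperplane $J$ in
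\[ \mathcal J=\{H_1,H_2,H_3,L_1,L_2,L_3\} \]
has a normal vector $v_J\in\mathcal O^{n+1}$.

These six hyperplanes cut out a right-angled hexagon $\Theta\subset\Pi$. Its sides on the $L_k$ have length $2w$. By the hexagon cosine law, its sides on the $H_k$ have length $a$, where $\cosh a=C/(C-1)$. Equivalently,
\begin{equation}\label{eq:hexagon}
\sinh(a/2)\sinh w=1/2.
\end{equation}
The relative positions of the six hyperplanes are
\begin{equation}\label{eq:positions}
d(H_i,H_j)=2w,\qquad d(L_i,L_j)=a,\qquad H_i\perp L_j,\qquad d(H_k,L_k)\ge w.
\end{equation}
For the last of these, note that by symmetry the common perpendicular of $H_k$ and $L_k$ ends at the midpoint of the side of $\Theta$ on $L_k$. That midpoint is at distance $w$ from $H_i$, hence at distance at least $w$ from $H_k$.

Fix $R>6a+2w+\diam\Theta$. The following is a version of \cite[Lemma 3.1]{BT}.

\begin{lemma}\label{lem:congruence}
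There is a finite index subgroup $\Gamma<\Gamma_0$ such that:
\begin{enumerate}
\item every nontrivial element of $\Gamma$ moves every point by more than $R$;
\item for $J,J'\in\mathcal J$ and $\gamma\in\Gamma$, either $d(\gamma J,J')>R$, or the pair $(\gamma J,J')$ has the same distance or angle as $(J,J')$. When $J=J'$, the second alternative means $\gamma J=J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the principal congruence subgroup of large level $q\in\Z$. Only finitely many conjugacy classes of $\Gamma_0$ move some point by at most $R$. Since $\Gamma$ is normal, (1) holds for large $q$.

Fix a positive integer $q_0$ with $q_0C\in\mathcal O$. The number $\xi=\ip{\gamma v_J}{v_{J'}}-\ip{v_J}{v_{J'}}$ lies in $(q/q_0)\mathcal O$, so either $\xi=0$ or $|\xi\bar\xi|\ge(q/q_0)^2$. The matrix $\bar\gamma$ preserves the positive definite conjugate form, so $|\bar\xi|$ is bounded independently of $\gamma$ and $q$. For large $q$, then, $\xi\ne0$ forces $|\ip{\gamma v_J}{v_{J'}}|$ to be so large that $d(\gamma J,J')>R$. If $\xi=0$, the distance or angle is unchanged. If in addition $J=J'$, then $\gamma v_J-v_J$ is isotropic, hence zero.
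\end{proof}

The family $\Gamma\mathcal J$ is locally finite. By the lemma, each of its members is a translate of a unique element of $\mathcal J$, which we call its \emph{type}. The lemma also shows that only the original six members meet $\Theta$. So $\Theta$ lies in the closure $\Omega$ of a single component of the complement of the family. The stabilizer $\Gamma_\Omega$ of $\Omega$ in $\Gamma$ acts cocompactly on $\Omega$, because $\Gamma$ is cocompact and the family is locally finite.

Call a member of $\Gamma\mathcal J$ which meets $\Omega$ a \emph{wall} if it has some type $H_k$, and a \emph{mirror} if it has some type $L_k$. By Lemma~\ref{lem:congruence} and~\eqref{eq:positions}, distinct walls are at least $2w$ apart, and distinct mirrors are at least $a$ apart. A wall and a mirror are either orthogonal or at least $w$ apart.

Let $W$ be generated by the reflections in the mirrors. As the mirrors are pairwise disjoint, $W$ is the free product of the corresponding groups of order two, and $\Omega$ is a strict fundamental domain for its action on $U=W\Omega$. As walls and mirrors meet only at right angles, $U$ is locally modeled on a half-space. It is therefore a convex subset of $\Hy^n$ bounded by disjoint hyperplanes, namely the $W$--translates of the walls. The group $\Lambda=W\rtimes\Gamma_\Omega$ acts properly and cocompactly on $U$.

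Consider the Euclidean triangle group
\[ \Delta=\langle\rho_1,\rho_2,\rho_3\mid\rho_i^2=(\rho_i\rho_j)^3=1\rangle, \]
with translation subgroup $T\cong\Z^2$, which is normal of index six. Define $\theta\colon\Lambda\to\Delta$ by killing $\Gamma_\Omega$ and sending the reflection in each mirror of type $L_k$ to $\rho_k$. This is well defined since $\Gamma_\Omega$ preserves types. Let $G=\theta^{-1}(T)$. Since $\Gamma_\Omega$ acts freely, the only nontrivial elements of $\Lambda$ with fixed points in $U$ are conjugates of reflections in mirrors. None of these lies in $G$. Hence
\[ M=U/G \]
is a compact hyperbolic $n$--manifold with totally geodesic boundary. Theorem~\ref{optimal} reduces to three lemmas.

\begin{lemma}\label{lem:width}
$\BW=w$.
\end{lemma}
\begin{lemma}\label{lem:systole}
$\inj(\partial M)=3a$.
\end{lemma}
\begin{lemma}\label{lem:retract}
The group $\pi_1\widehat M$ retracts onto a copy of $T$.
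\end{lemma}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Combine the three lemmas with~\eqref{eq:hexagon}. A compact negatively curved space has hyperbolic fundamental group, and a hyperbolic group contains no $\Z^2$.
\end{proof}

The lemmas are proved using the folding map $U\to U/W=\Omega$. A geodesic segment in $U$ from $x\in\Omega$ to $\omega x'$, with $\omega\in W$ and $x'\in\Omega$, folds to a path of the same length from $x$ to $x'$. The element $\omega$ lies in the group generated by the reflections in the mirrors which this path meets.

We record a special case. Suppose $g=\omega\gamma$, with $\omega\in W$ and $\gamma\in\Gamma_\Omega$, preserves a wall $J$ of type $H_k$. Let $x\in J\cap\Omega$. The segment $[x,gx]$ lies in $J$, and reflections in mirrors meeting $J$ preserve $J$. Therefore:
\begin{itemize}
\item[$(\dagger)$] the segment $[x,gx]$ folds to a path in $J\cap\Omega$ from $x$ to $\gamma x$, and this path meets only mirrors of types $L_i$ and $L_j$.
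\end{itemize}
Let $r_k\in W$ be the reflection in $L_k$ itself.

\begin{proof}[Proof of Lemma~\ref{lem:width}]
The walls $H_1$ and $H_2$ are $2w$ apart. Conversely, take a segment of length less than $2w$ with both endpoints on $\partial U$. After translating by $W$, it starts at a point of $\Omega$ on a wall $J$. The folded path ends on a wall at distance less than $2w$ from $J$, which must be $J$ itself. Every point of the folded path is then at distance less than $w$ from $J$. So each mirror it meets is orthogonal to $J$, and the corresponding reflections preserve $J$. Hence the original segment also ends on $J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:systole}]
The element $(r_1r_2)^3\in G$ preserves $H_3$ and has translation length $6a$. Suppose some nontrivial $g\in G$ preserves a boundary hyperplane $J$ and moves a point $x\in J$ by less than $6a$. Since $G$ is normal in $\Lambda$, we may conjugate so that $x\in\Omega$ and $J$ is a wall, say of type $H_k$. Write $g=\omega\gamma$ and apply $(\dagger)$.

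The folded path has length less than $R$, so $\gamma=1$ by Lemma~\ref{lem:congruence}(1). By Lemma~\ref{lem:congruence}(2), the path meets at most one mirror of each of the types $L_i$ and $L_j$. It meets both, since $g$ is neither trivial nor a reflection, and these two mirrors are at distance exactly $a$. Thus $g$ lies in the infinite dihedral group generated by the two reflections $r,r'$. The image of this group under $\theta$ is $\langle\rho_i,\rho_j\rangle$, which has order six and meets $T$ trivially. So $\theta(g)=1$, and $g$ is a nonzero power of $(rr')^3$. Its translation length is then at least $6a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
Let $K$ be generated by the stabilizers in $G$ of all the boundary hyperplanes of $U$. Then $K$ is normal in $\Lambda$, and $\pi_1\widehat M=G/K$ by van Kampen's theorem. By $(\dagger)$, $\theta$ maps each such stabilizer into a finite subgroup of $\Delta$. It also maps it into the torsion-free group $T$. So $\theta(K)=1$, and $\theta$ descends to a map $\Lambda/K\to\Delta$.

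The element $(r_ir_j)^3\in G$ preserves $H_k$, so it lies in $K$. Hence $\rho_k\mapsto r_kK$ defines a homomorphism $\Delta\to\Lambda/K$, which is a section of the previous map. Restricting it to $T$ gives a section of $G/K\to T$.
\end{proof}

\appendix
\section{Cusps}\label{app}

As $w\to\infty$, condition~\eqref{eq:sharp} asks that the boundary of a maximal collar have injectivity radius greater than $3$. The corresponding statement for cusps holds by the same proof.

\begin{theorem}
Let $M$ be a complete hyperbolic $n$--manifold of finite volume. Let $C_1,\dots,C_m$ be disjoint embedded closed horoball neighborhoods of all its cusps.
\begin{enumerate}
\item If $\inj(\partial C_i)>3$ for every $i$, then replacing each $C_i$ by the cone on $\partial C_i$ gives a space with a negatively curved metric.
\item Suppose $n=3$ and each $\partial C_i$ is a torus with a chosen slope of length greater than $6$. Then the Dehn filling along these slopes has a Riemannian metric of negative sectional curvature.
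\end{enumerate}
\end{theorem}

Part (1) is due to Mosher and Sageev~\cite{MS} with $\pi$ in place of $3$. The conclusion of (2) is already known from the $6$ theorem~\cite{Agol6,Lac} together with geometrization. The proof here uses neither.

\begin{proof}
We list the changes to Sections~\ref{sec:warp} and~\ref{sec:main}. Place a horoball covering a cusp at $\{x_n\ge1\}$ in the upper half-space. Let $h$ be the flat metric on its boundary, and put $y=-x_n^2/2$. Profiles are now defined on $[-1,0)$, and the hyperbolic one is $u_\hyp=\sqrt{-2y}$, $\lambda_\hyp=1/u_\hyp$. For $y\ge-1/2$ set
\[ E=2y+1,\qquad D=u^2+E,\qquad P=1-\lambda u. \]

The bisector with a disjoint horoball is a hemisphere of radius $\rho\le1$. It is the zero set of $\Phi=(s^2-\rho^2)/2-y$, where $s$ is the horizontal distance to its center. Along it,
\[ \Hess\Phi=g_\times-\tfrac12D'\,d\sigma^2,\qquad D_B=u^2+2y+\rho^2\le D. \]
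So~\eqref{eq:tilt} and~\eqref{eq:II} are unchanged. Since $h$ is flat, $1+\lambda^2$ becomes $\lambda^2$ in~\eqref{eq:sec}. Thus Lemma~\ref{lem:concave} holds once we impose~\eqref{eq:admissible} on $[-1/2,0)$, with last inequality $P<u\lambda$.

In Lemma~\ref{lem:profile} take
\[ s=\sqrt{2y+1},\quad s_1=\sin\beta,\quad\delta=\frac\beta{\sin\beta},\quad u_0=s\cot(\delta s),\quad P_0=1-\delta u_0. \]
Then $D_0=s^2/\sin^2(\delta s)$ again satisfies $ED_0'/(2D_0)=P_0$, and $P_0>0$ for $s>0$. It reaches the hyperbolic value $D=1$ at $y_1=-\frac12\cos^2\beta<-3/8$. In place of~\eqref{eq:room} we have $1/u_0=\tan(\delta s)/s<6\delta/5$. The same cutoffs then give $1/u<6\delta/5<2\lambda$ on $[-1/2,y_3]$, which is the inequality $P<u\lambda$. Letting $\beta\to\pi/6$, we obtain for every $\delta_0<\pi/3$ an admissible profile with $\lambda>\delta_0$, hyperbolic on $[y_3,0)$ for some $y_3<-3/8$.

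For Lemma~\ref{lem:triple}, write three disjoint horoballs as $\{-\ip{x}{\nu_i}\le1\}$, where the $\nu_i$ are null and $\ip{\nu_i}{\nu_j}\le-2$ for $i\ne j$. If $x$ is at distance $t$ from all three, the vectors $v_i=\nu_i-e^tx\in x^\perp$ give $0\le|v_1+v_2+v_3|^2\le9e^{2t}-12$. That is, $y\ge-3/8$.

The proof of Lemma~\ref{lem:newmetric} now gives a smooth metric of negative sectional curvature on the compact core $\{y\ge-1\}$ of $M$. Near the boundary it has the form~\eqref{eq:warped} with $\lambda>\delta_0$, where $h$ is the flat metric of $\partial C_i$. Part (1) follows from Lemma~\ref{lem:cone}, on choosing $\delta_0>\pi/\inj(\partial C_i)$ for all $i$.

For (2), choose $\delta_0$ so that $\delta_0\ell>2\pi$ for each slope length $\ell$. Admissibility places no condition on $u$ below $y=-1/2$, so we may take $u=\lambda^2/\lambda'$ near $y=-1$. There $\lambda/F$ is a constant $\kappa$, so $f$ is a multiple of $e^{\kappa r}$. After multiplying the metric by $\kappa^2$, a collar of the boundary is hyperbolic, and the boundary is horospherical with metric $\lambda(-1)^2h$. The slopes now have length greater than $2\pi$.

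For such a slope, the Gromov--Thurston construction provides a negatively curved solid torus which has that slope as meridian and agrees near its boundary with the hyperbolic cusp bounded by the given flat torus; see \cite{BlH} and \cite[Theorem 2.1]{FKP}. Gluing in these solid tori completes the proof.
\end{proof}

\end{document}
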